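\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{assumption}{Main Assumptions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cv}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\Ci}{C_{\mathrm{init}}}
\newcommand{\Ts}{T_{\mathrm{sing}}}
\newcommand{\Tf}{T_{\mathrm{form}}}
\newcommand{\Jo}{\mathring J}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Rc}{Rc}

\begin{document}

\title[Ricci flow singularities at spatial infinity]{Ricci flow singularities at spatial infinity, with and without symmetry}
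\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the estimates of Carson--Isenberg--Knopf--\v Se\v sum for complete multiply-warped Ricci flows to the whole interval of existence, and we describe such flows without their assumptions on the initial data. The only obstruction is a singularity of the base. It cannot occur over a line or a noncollapsed surface, and it can occur in every higher dimension. We then drop the symmetry and show that these singularities, when a single fiber collapses, are stable under one-sided $C^0$ perturbations. In particular, this holds for the cylinders $\mb R^k\times\mc S^p$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivations}
A complete Ricci flow can become singular in finite time while its curvature stays bounded on every compact set. Examples were suggested by Enders--M\"uller--Topping~\cite{EMT} and constructed, among multiply-warped products, by Carson, Isenberg, Knopf, and \v Se\v sum~\cite{CIKS}.

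The main theorem of~\cite{CIKS} has three restrictions. It holds only up to time $\min\{\Ts,C_*^{-1}\}$, with $C_*$ determined by the initial bounds, so that a fiber must be made small in order to reach the singular time. Its Main Assumptions forbid faster than exponential decay, and hence exclude compactly supported perturbations of a cylinder. Finally, it requires an exact warped structure. We address the three in turn.

\subsection{Manifolds}
Let $\B^n$ be connected and noncompact. Let $(\mc F_\alpha^{n_\alpha},g_\alpha)$, $1\le\alpha\le A$, be complete connected space forms with $2\Rc[g_\alpha]=\mu_\alpha g_\alpha$ and at least one $\mu_\alpha>0$. On $\M^N=\B\times\mc F_1\times\cdots\times\mc F_A$, consider a complete metric of bounded curvature
\[
g=g_\B+\sum_\alpha u_\alpha g_\alpha,\qquad u_\alpha:\B\to(0,\infty).
\]
Let $g(t)$, $0\le t<\Ts$, be its maximal Ricci flow with curvature bounded on compact time intervals~\cite{Shi,CZ}. This flow remains multiply warped. As in~\cite{CIKS}, we set
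\begin{gather*}
a_\alpha=\inf_\B u_\alpha(\cdot,0),\qquad \ell_\alpha(t)=a_\alpha-\mu_\alpha t,\qquad v_\alpha=u_\alpha-\ell_\alpha,\qquad \Tf=\min_{\mu_\alpha>0}\frac{a_\alpha}{\mu_\alpha},\\
\gamma_\alpha=|\cv v_\alpha|^2,\qquad\chi_\alpha=|\cv^2v_\alpha|^2_{g_\B},\qquad\rho=|\Rm[g_\B]|^2 .
\end{gather*}
An index $\alpha$ is \emph{critical} if $\mu_\alpha>0$ and $a_\alpha/\mu_\alpha=\Tf$. We put
\[
T=\min\{\Ts,\Tf\},\qquad K(t)^2=1+\log\frac{\Tf}{\Tf-t},
\]
and we say that \emph{the base is regular} if $\rho$ is bounded on $\B\times[0,T)$.

\subsection{Main results}
Our first result removes the time restriction. The Main Assumptions, and with them $\Ci$, $G_\alpha$, and $H_\alpha$, are recalled in Section~\ref{sec:assumptions}.

\begin{theorem}\label{whole}
Let the initial data satisfy the Main Assumptions. Then $\Ts\le\Tf$. If $T'\le\Ts$ and $\rho\le\rho_0$ on $\B\times[0,T')$, then on this set
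\begin{gather*}
C^{-1}v_\alpha(x,0)\le v_\alpha(x,t)\le Cv_\alpha(x,0),\qquad \rho\le\Ci(1+Ct),\\
\gamma_\alpha\le\Ci\Big(1+Ct\,\frac{G_\alpha(v_\alpha)}{v_\alpha^2}\Big)G_\alpha(v_\alpha),\qquad \chi_\alpha\le\Ci(1+Ct)H_\alpha .
\end{gather*}
Here $C$ depends only on the dimensions, $\Ci$, $\rho_0$, and an upper bound for $T'$. The estimate for $\gamma_\alpha$ needs no bound on $\rho$. If the base is regular, then $\Ts=\Tf$, and the singularity is Type-I and occurs only at spatial infinity.
\end{theorem}

The second result makes no assumption beyond bounded initial curvature.

\begin{theorem}\label{general}
Let $g(t)$ be any solution as above.
\begin{enumerate}[\rm(a)]
\item If $\mu_\alpha>0$, then $t|\cv\log u_\alpha|^2\le6+\log(a_\alpha/\ell_\alpha(t))$ for $t<T$.
\item If the base is not regular, then $\sup_{\B\times[0,t]}\rho^{1/2}\ge c/(T-t)$ for some $c>0$ and all $t$ near $T$.
\end{enumerate}
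If the base is regular, then the following also hold.
\begin{enumerate}[\rm(a)]\setcounter{enumi}{2}
\item $\Ts\ge\Tf$, and $\big|\Rm-\sum_\alpha u_\alpha\Rm[g_\alpha]\big|\le CK(t)^2$ on $[0,\Tf)$. In particular, $|\Rm|\le C/(\Tf-t)$.
\item $\Ts=\Tf$ if and only if, for some critical $\alpha$, there are points $x_j\in\B$ with $\sup_{B_{g_\B(0)}(x_j,j)}v_\alpha(\cdot,0)\to0$.
\item As $t\nearrow\Tf$, $g(t)$ converges smoothly on compact sets to a complete metric if and only if no critical $u_\alpha(\cdot,0)$ is constant.
\end{enumerate}
\end{theorem}

The logarithms in (a) and (c) are of the optimal order (Remark~\ref{sharp}). The next result identifies the dimensions in which regularity of the base is automatic.

\begin{theorem}\label{base}
The base is regular if $n=1$, or if $n=2$ and $g_\B(0)$ has positive injectivity radius. For each $n\ge3$, there are initial data with positive injectivity radius that satisfy the Main Assumptions, and for which $\Ts<\Tf$ and $\rho$ is unbounded.
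\end{theorem}

So over a line or a noncollapsed surface, the estimates of~\cite{CIKS} hold on all of $[0,\Ts)$. For $n\ge3$, that statement is false without a hypothesis on $\rho$.

\subsection{Applications}
We use Theorem~\ref{general} to remove the symmetry. Let $\sigma$ be the unit round metric on $\mc S^p$, $p\ge2$. A metric has \emph{bounded geometry} if its injectivity radius is positive and each covariant derivative of its curvature is bounded.

\begin{theorem}\label{stable}
Let $\bar g(t)$ be a multiply-warped solution with regular base, and let $\bar g(0)$ have bounded geometry. Suppose that exactly one index $\varsigma$ is critical, with fiber $(\mc S^p,\sigma)$. Let $\bar\pi:\M\to\mc S^p$ be the projection, and put $a=a_\varsigma$. Then there is $\ve>0$ with the following property. Let $g_0$ be any smooth metric on $\M$ such that
\begin{equation}\label{eq:onesided}
|g_0-\bar g(0)|_{\bar g(0)}\le\ve\qquad\text{and}\qquad|d\bar\pi|^2_{g_0}\le p/a,
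\end{equation}
and such that each $\bar g(0)$-covariant derivative of $g_0$ is bounded. Then:
\begin{enumerate}[\rm(a)]
\item The Ricci flow $g(t)$ of $g_0$ exists on $[0,\Tf)$, and $|\Rm|\le C/(\Tf-t)$.
\item Along every sequence of points with $|\Rm|\to\infty$ in $\M\times[0,\Tf)$, the flows rescaled by the curvature subconverge to a shrinking round cylinder $\mb R^{N-p}\times\mc S^p$.
\item Either $(\M,g_0)$ splits off a factor $(\mc S^p,a\sigma)$ isometrically, or $g(t)$ converges smoothly on compact sets to a complete metric as $t\nearrow\Tf$.
\item If $\bar g(t)$ becomes singular at $\Tf$ and $|g_0-\bar g(0)|\to0$ at infinity, then $g(t)$ becomes singular exactly at $\Tf$.
\end{enumerate}
\end{theorem}

The constant $\ve$ does not depend on the bounds for the derivatives of $g_0$. The second condition in~\eqref{eq:onesided} holds whenever $g_0\ge(a/\bar u_\varsigma)\,\bar g(0)$. A static flat base therefore gives the following.

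\begin{corollary}\label{cylinder}
Let $g_{\rm cyl}=g_{\rm Eucl}+a\sigma$ on $\mb R^k\times\mc S^p$, with $k\ge1$ and $p\ge2$. There is $\ve(k,p)>0$ with the following property. Suppose that $g_0$ has bounded derivatives, is asymptotic to $g_{\rm cyl}$ in $C^0$, does not split off $(\mc S^p,a\sigma)$, and satisfies
\[
g_{\rm cyl}\le g_0\le(1+\ve)g_{\rm cyl}.
\]
Then its Ricci flow becomes singular at the same time as the cylinder. The singularity is Type-I and cylindrical, and it occurs only at spatial infinity.
\end{corollary}

The constant $p/a$ cannot be increased, since a thinner cylinder vanishes earlier. We do not treat nonsymmetric perturbations with several critical fibers. Also, stability here refers to (a)--(d); we do not claim that $g(t)-\bar g(t)$ stays small in $C^0$.

The stability result for cylinders in~\cite{CIKS} concerns warped perturbations that satisfy the Main Assumptions. Isenberg--Knopf--Ma--\v Se\v sum~\cite{IKMS} treat local singularities over compact bases of dimension at most two. Fang--Li~\cite{FL} and Bamler--Lai~\cite{BL} prove uniqueness of cylindrical tangent flows, and the latter also obtain asymptotics and propagation of necks. Our proofs do not use those results. Parts (d) and (e) of Theorem~\ref{general} are analogues of results of Giga--Seki--Umeda~\cite{GSU} for axisymmetric mean curvature flow. Related regularity theorems over closed surfaces appear in~\cite{LS,BR}.

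Our proofs are organized as follows. In the variables $\log v_\alpha$, the warped system has no singular coefficient. This leads to a gradient estimate in the style of Hamilton~\cite{Ham93} and Zhang~\cite{Zhang} that involves no curvature bound (Proposition~\ref{gradient}), and from there to Theorems~\ref{whole}--\ref{base}. For Theorem~\ref{stable}, we evolve $\bar\pi$ by harmonic map heat flow and use $p/|d\pi|^2$ as a warping function. Lee--Tam~\cite{LT} earlier used this coupled flow to preserve Lipschitz bounds for maps to spheres. The key step is Proposition~\ref{pinching}, whose logarithmic gain resembles that in the neckpinch estimates of Angenent--Knopf~\cite{AK}.

\section{Assumptions and preliminary estimates}

\subsection{Assumptions}\label{sec:assumptions}
The following conditions from~\cite{CIKS} are used only in Theorem~\ref{whole} and in the examples of Theorem~\ref{base}. We omit their bound on $\cv\Rm$, which we do not need.

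\begin{assumption}
There are a constant $\Ci$ and smooth positive functions $G_\alpha$ on $(0,\infty)$ with
\[
1+\frac{s|G_\alpha'|+s^2|G_\alpha''|}{G_\alpha}\le\Ci,\qquad G_\alpha(s)\le\Ci s^2,
\]
such that at $t=0$ one has $v_\alpha>0$, $\rho\le\Ci$, $\gamma_\alpha\le\Ci G_\alpha(v_\alpha)$, and $\chi_\alpha\le\Ci H_\alpha$. Here $H_\alpha=G_\alpha(v_\alpha)\sum_\beta G_\beta(v_\beta)/v_\beta^2$.
\end{assumption}

\subsection{Basic inequalities}
We write $\Box=\pd_t-\Delta_\M$. We apply the maximum principle only on compact time intervals, with bounded coefficients, to functions of at most exponential growth; see~\cite[Chapter 12]{Chow}. On such an interval there are smooth \emph{distance-like functions} $\xi$, centered at any $x$, with $|\xi-d_{g(0)}(x,\cdot)|+|\cv\xi|+|\cv^2\xi|\le C$ uniformly in $x$.

We also use two results of Perelman~\cite{Per}. Call a flow \emph{$\kappa$-noncollapsed} if $\operatorname{vol}B_t(x,r)\ge\kappa r^N$ whenever $r^2\le\min\{t,1\}$ and $|\Rm|\le r^{-2}$ on $B_t(x,r)\times[t-r^2,t]$.
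\begin{itemize}
\item[(P1)] A complete flow on a finite time interval, with curvature bounded on compact subintervals, is $\kappa$-noncollapsed. The constant $\kappa$ depends only on $N$, a bound for the length of the interval, and the initial curvature and injectivity radius bounds~\cite[Theorem 26.2]{KL}.
\item[(P2)] If $\Rc\le Cr^{-2}$ at time $t$, then $\pd_td_t\ge-C'/r$. Moreover $\Box d_t(x,\cdot)\ge-C'/r$ in the barrier sense where $d_t(x,\cdot)\ge r$~\cite[Lemma 8.3]{Per}.
\end{itemize}

Until the end of Section~\ref{sec:analysis}, covariant derivatives of functions on $\B$ are those of $g_\B$. Put
\[
w_\alpha=\tfrac12\log u_\alpha,\qquad X=\sum n_\alpha\cv w_\alpha,\qquad S=\sum n_\alpha\,dw_\alpha\otimes dw_\alpha .
\]
Then $\Delta_\M=\Delta_\B+X$ on functions on $\B$, and Ricci flow is the system~\cite[Section 2]{IKMS}
\begin{equation}\label{eq:system}
\pd_tg_\B=-2\Rc[g_\B]+2S+\mc L_Xg_\B,\qquad\Box u_\alpha=-\mu_\alpha-|\cv u_\alpha|^2/u_\alpha .
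\end{equation}
With $\W=\sum_\alpha(|\cv^2w_\alpha|+|\cv w_\alpha|^2)$, the curvature formulas in~\cite[Appendix A]{CIKS} give
\begin{equation}\label{eq:curv}
\Big|\Rm-\Rm[g_\B]-\sum u_\alpha\Rm[g_\alpha]\Big|\le C\W,\qquad\big|u_\alpha\Rm[g_\alpha]\big|=c_\alpha\frac{|\mu_\alpha|}{u_\alpha}.
\end{equation}
The base is totally geodesic, and the mixed curvatures are $-u_\alpha^{-1/2}\cv^2u_\alpha^{1/2}$. A positive function on $\mb R$ with $f''\le k^2f$ satisfies $|f'|\le kf$, for otherwise $f'/f$ would blow up. Applying this along geodesics of $\B$, we get at each time
\begin{equation}\label{eq:converse}
\sup\Big(\W+\rho^{1/2}+\sum|\mu_\alpha|/u_\alpha\Big)\le C\sup|\Rm| .
\end{equation}
In particular, $a_\alpha=0$ is possible only if $\mu_\alpha=0$, and then $v_\alpha=u_\alpha>0$. If $a_\alpha>0$, then $z=\log(u_\alpha/\ell_\alpha)$ is bounded below on compact subintervals of $[0,T)$ and solves $\Box z=(\mu_\alpha/\ell_\alpha)(1-e^{-z})$. By the weak and strong maximum principles, \emph{either $v_\alpha\equiv0$, or $v_\alpha>0$ for $0<t<T$.}

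\subsection{Differential inequalities}
Fix $t_1<T$. Choose \emph{shifts} $b_\alpha<a_\alpha$ with $b_\alpha-\mu_\alpha t\ge0$ on $[0,t_1]$; if $a_\alpha=0$, take $b_\alpha=0$. Define
\[
\tilde v_\alpha=u_\alpha-(b_\alpha-\mu_\alpha t),\qquad h_\alpha=\log\tilde v_\alpha,\qquad\theta_\alpha=\tilde v_\alpha/u_\alpha,\qquad Q_\alpha=|\cv h_\alpha|^2 .
\]
On $[0,t_1]$ we have $0<\inf\theta_\alpha\le\theta_\alpha\le1$, so $Q_\alpha$ and $\cv^2h_\alpha$ are bounded by~\eqref{eq:converse}. Dropping the index, we have
\begin{equation}\label{eq:h}
dw=\tfrac12\theta\,dh,\qquad d\theta=\theta(1-\theta)\,dh,\qquad\Box h=(1-\theta)Q .
\end{equation}
To compute with tensors, we pull back by the flow of $-X$. \emph{In this gauge} the Lie derivative in~\eqref{eq:system} disappears, and $\Box=\pd_t-\Delta_\B$.

\begin{lemma}\label{evolution}
Let $L=\Box-2(1-\theta)\lp\cv h,\cv\,\cdot\,\rp$. Then, the second equation being in the gauge above,
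\begin{align}
LQ&\le-2|\cv^2h|^2-\tfrac12\theta Q^2,\label{eq:Q}\\
\Box\cv^2h&=\Rm[g_\B]*\cv^2h+\cv^2[(1-\theta)Q]+\cv S*\cv h,\label{eq:hess}\\
\Box\rho&\le-2|\cv\Rm[g_\B]|^2+C\rho^{1/2}(\rho+\W^2).\label{eq:rho}
\end{align}
\end{lemma}

\begin{proof}
Bochner's formula and~\eqref{eq:h} give
\[
LQ=-2|\cv^2h|^2-2S(\cv h,\cv h)-2\theta(1-\theta)Q^2 .
\]
Since $S\ge\frac14\theta^2dh\otimes dh$, this implies~\eqref{eq:Q}. Equation~\eqref{eq:hess} is the usual commutation of the Hessian with the Lichnerowicz heat operator; its last term comes from the effect of $S$ on the connection.

For~\eqref{eq:rho}, note that $\cv_kS_{jl}-\cv_lS_{jk}=\sum n_\alpha(w_{jk}w_l-w_{jl}w_k)$, where $w=w_\alpha$. The variation of $\Rm[g_\B]$ under $S$ involves the derivative $\cv_i$ of this expression, antisymmetrized in $i,j$. So third derivatives of $w_\alpha$ enter only through commutators, as in~\cite{List}. The variation thus has the form $\sum(\cv^2w_\alpha*\cv^2w_\alpha+\Rm[g_\B]*dw_\alpha*dw_\alpha)$.
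\end{proof}

\section{Analysis}\label{sec:analysis}

\subsection{A curvature-free gradient estimate}

\begin{prop}\label{gradient}
On $[0,t_1]$, $\sup_\B Q_\alpha$ is nonincreasing. If $\mu_\alpha>0$, then
\begin{equation}\label{eq:gradient}
tQ_\alpha\le6+\log(1+b_\alpha/\tilde v_\alpha).
\end{equation}
\end{prop}

\begin{proof}
The first claim follows from~\eqref{eq:Q}. Let $f$ be the right side of~\eqref{eq:gradient}, and let $q=b/(b+\tilde v)$. As a function of $h$, $f$ has $f'=-q$ and $f''=q(1-q)$. Since $Lh=-(1-\theta)Q$, we get $Lf=q(q-\theta)Q$. Now $u\le b+\tilde v$, so $q\ge1-\theta$, and hence $q(q-\theta)\ge1-3\theta$. Therefore
\[
L(tQ-f)\le\theta Q\big(3-\tfrac12tQ\big).
\]
This is nonpositive wherever $tQ\ge f$, because $f\ge6$. The maximum principle applies.
\end{proof}

\subsection{Main estimates}

\begin{lemma}\label{bernstein}
Suppose that $\rho^{1/2}+\sum Q_\alpha\le\Theta$ on $\B\times[s,t_1]$. Then $\sum|\cv^2h_\alpha|\le C\Theta$ for $t\ge s+\Theta^{-1}$. If $\sum|\cv^2h_\alpha|\le\Theta$ at time $s$, the same bound holds on all of $[s,t_1]$. The constant depends only on the dimensions.
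\end{lemma}

\begin{proof}
Rescale so that $\Theta=1$. Put $Q=\sum Q_\alpha$, $Y=\sum|\cv^2h_\alpha|^2$, and $Y_3=\sum|\cv^3h_\alpha|^2$. By~\eqref{eq:h}, $|\cv S|\le C(1+Y^{1/2})$. So Lemma~\ref{evolution} gives
\[
\Box Q\le-Y+C,\qquad\Box Y\le-Y_3+C(Y^{3/2}+1).
\]
Also $2|\cv Q||\cv Y|\le8YY_3^{1/2}\le\frac12Y^2+32Y_3$. Hence the bounded function $F=(32+Q)Y$ satisfies $\Box F\le-cF^2+C$. Compare with the corresponding ODE.
\end{proof}

Let $\Lambda(t)=\sup_{\B\times[0,t]}\rho^{1/2}$. From now on, constants may depend on the solution unless we say otherwise.

\begin{prop}\label{doubling}
For $t<T$, we have $\sum|\cv w_\alpha|^2\le CK(t)^2$ and $\W\le C(\Lambda(t)+K(t)^2)$. Moreover, parts {\rm(a)} and {\rm(b)} of Theorem~\ref{general} hold.
\end{prop}

\begin{proof}
Given $t_1<T$, take the \emph{standard shifts}: $b_\alpha=\mu_\alpha t_1$ if $\mu_\alpha>0$, and $b_\alpha=0$ otherwise. If $\mu_\alpha>0$, then $\tilde v_\alpha\ge\ell_\alpha(t_1)$, and $\tilde v_\alpha=u_\alpha$ at time $t_1$. So~\eqref{eq:gradient} gives (a). If $\mu_\alpha\le0$, then $Q_\alpha\le\sup|\cv\log u_\alpha(\cdot,0)|^2$.

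Fix $t_0\in(0,T)$. On $[0,t_0]$ the stated bounds follow from~\eqref{eq:converse}. For $t_1\ge t_0$, we have shown that $\sum Q_\alpha\le CK(t_1)^2$ on $[t_0/2,t_1]$. The bounds at time $t_1$ follow from Lemma~\ref{bernstein} and~\eqref{eq:h}.

By~\eqref{eq:rho} and Kato's inequality, for $s<t<T$,
\begin{equation}\label{eq:doubling}
\Lambda(t)\le y(t):=\Lambda(s)+C\int_s^TK^4+C\int_s^t\Lambda^2 .
\end{equation}
Here $K^4$ is integrable and $y'\le Cy^2$. If $\Lambda$ is unbounded, then $y(s)\ge1/(C(T-s))$ for every $s$. This gives (b).
\end{proof}

\subsection{Proofs of main results}

\begin{proof}[Proof of Theorem~\ref{general}]
Suppose that the base is regular. Then $\W\le CK^2$, and also $|\mu_\alpha|/u_\alpha\le C/(\Tf-t)$. So~\eqref{eq:curv} gives the estimates in (c) on $[0,T)$. These exclude $\Ts<\Tf$.

\emph{Step 1: a pointwise comparison.} Let $\alpha$ be critical with $v=v_\alpha\not\equiv0$, and fix $t_0\in(0,\Tf)$. Given $(x,t_1)$ with $t_1\ge t_0$, let $\delta=\min\{v(x,t_1),\ell_\alpha(t_1)\}$. Take $b_\alpha=a_\alpha-\delta$, and the standard shifts for the other indices. Then $\tilde v=v+\delta\ge\delta$. By Proposition~\ref{gradient} and Lemma~\ref{bernstein},
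\[
|\cv^2h_\alpha|+\sum_\beta Q_\beta\le C\big(1+\log(a_\alpha/\delta)\big)\quad\text{at time }t_1 .
\]
In the original gauge, $\pd_th=\Delta_\B h+Xh+(1-\theta)Q$. Since $\tilde v\le2v$ at $(x,t_1)$, it follows that $|\pd_t\log v|\le C(K^2+\log_+(a_\alpha/v))$ there. As $K^2$ is integrable, Gronwall's inequality gives
\begin{equation}\label{eq:compare}
C^{-1}\le\frac{1+\log_+(a_\alpha/v(x,t))}{1+\log_+(a_\alpha/v(x,t_0))}\le C\qquad(x\in\B,\ t_0\le t<\Tf).
\end{equation}

\emph{Step 2: proof of} (e). If a critical $u_\alpha(\cdot,0)$ is constant, then $u_\alpha\equiv\ell_\alpha\to0$. Otherwise~\eqref{eq:compare} shows that each $|\mu_\alpha|/u_\alpha$ is locally bounded up to time $\Tf$. Then so is $|\Rm|$, and Shi's local estimates give smooth convergence. Since $|\pd_tg_\B|\le CK^2$ is integrable, the limit of $g_\B(t)$ is complete. Hence so is the limit of $g(t)$.

\emph{Step 3: proof of} (d). If $\inf v_\alpha(\cdot,t_0)=0$ for a critical $\alpha$, then~\eqref{eq:compare} gives $\inf u_\alpha(\cdot,t)=\ell_\alpha(t)$ for $t\ge t_0$. So $\Ts=\Tf$ by~\eqref{eq:converse}. If instead $\inf v_\alpha(\cdot,t_0)>0$ for all critical $\alpha$, restart the flow at $t_0$. The new formal time is later than $\Tf$, so (c) excludes $\Ts=\Tf$. It remains to show, for a critical $v=v_\alpha\not\equiv0$, that $\inf v(\cdot,t_0)=0$ is equivalent to the condition in (d).

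Suppose that $v(x_j,t_0)\to0$. By~\eqref{eq:compare}, with other choices of $t_0$, we have $v(x_j,t)\to0$ for every $t\in(0,\Tf)$. Letting $b_\alpha\nearrow a_\alpha$ in~\eqref{eq:gradient} gives $t|\cv\log v|^2\le6+\log(1+a_\alpha/v)$. So $v(\cdot,t)\to0$ uniformly on $B(x_j,R)$ for each $R$. On $[0,t_0]$ we have $|\pd_t\log u_\alpha|\le C$, and hence $\limsup_j\sup_{B(x_j,R)}v(\cdot,0)\le Ct$. Let $t\searrow0$ and take a diagonal subsequence.

Conversely, suppose the condition in (d) holds. Since $|\cv\log u_\alpha|\le C$ at $t=0$, we have $v(\cdot,0)\le\ve_je^{C_1\xi_j}$, where $\ve_j\to0$ and $\xi_j$ is distance-like and centered over $x_j$. As $\Box v\le0$, we get $v\le\ve_je^{C_1\xi_j+C_2t}$ on $[0,t_0]$. Hence $v(x_j,t_0)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{whole}]
Here constants depend only on the quantities listed in the theorem. First let $T'\le T$. The Main Assumptions bound $Q_\alpha$ and $\cv^2h_\alpha$ at $t=0$, uniformly in the shifts. Apply Proposition~\ref{gradient} and Lemma~\ref{bernstein}, and let $b_\alpha\nearrow a_\alpha$. For $h_\alpha=\log v_\alpha$ we obtain
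\[
Q_\alpha\le\Ci^2\ \text{ on }[0,T),\qquad|\cv^2h_\alpha|\le C\ \text{ on }[0,T').
\]
Thus $|\pd_t\log v_\alpha|\le C$, and $\Box\rho\le C$ by~\eqref{eq:rho}. This proves the first two estimates.

Let $E=E_\alpha=G_\alpha(v_\alpha)/v_\alpha^2$. As a function of $h$, it satisfies $E\le C$ and $|E'|+|E''|\le CE$. So $|LE|\le CQE$ and $|L(E^2)|\le CQE^2$. Since $LQ\le0$, comparison with $\Ci e^{Ct}E$ gives $Q\le CE$. Therefore $|LE|+|L(E^2)|\le C_1E^2$, and so $L\big(E+(e^{C_1t}-1)E^2\big)\ge0$. A second comparison gives $Q\le\Ci E(1+CtE)$. This is the estimate for $\gamma_\alpha$, and it did not use $\rho_0$.

Next let
\[
Z=\cv^2v_\alpha/v_\alpha=\cv^2h_\alpha+dh_\alpha\otimes dh_\alpha,\qquad V=H_\alpha/v_\alpha^2=E_\alpha\sum_\beta E_\beta .
\]
The bounds above imply $|\Box V|\le CV$. They also give $|\cv S|\le C\sum Q_\beta^{1/2}$, and hence $Q_\alpha+|\cv S||\cv h_\alpha|\le CV^{1/2}$. Furthermore,
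\[
|\cv^2h_\alpha|\le|Z|+Q_\alpha,\qquad|\cv^3h_\alpha|\le|\cv Z|+C|\cv^2h_\alpha|,\qquad|\Box\,dh_\alpha|\le C|\cv h_\alpha| .
\]
So~\eqref{eq:hess} yields $|\Box Z|\le C(|\cv Z|+|Z|+V^{1/2})$. Therefore $\Box|Z|^2\le C(|Z|^2+V)$. Comparison with $\Ci e^{C't}V$ proves the estimate for $\chi_\alpha$.

If $\Ts>\Tf$, we could take $T'=\Tf$. Then $\inf u_\alpha=\ell_\alpha\to0$ for a critical $\alpha$, contradicting~\eqref{eq:converse}. So $T=\Ts$. The final assertion follows from Theorem~\ref{general}(c),(e).
\end{proof}

Under the Main Assumptions, the proof of~\eqref{eq:doubling} gives $\Lambda(t)\le\Lambda(0)+C\int_0^t(1+\Lambda^2)$, with $C$ depending only on $\Ci$ and the dimensions. So $\rho$ stays bounded for a definite time, and Theorem~\ref{whole} contains the main theorem of~\cite{CIKS}.

\begin{proof}[Proof of Theorem~\ref{base}]
If $n=1$, then $\rho\equiv0$. Let $n=2$, and suppose that the base is not regular. We may replace the fibers by their universal covers. By~\eqref{eq:converse}, $g(0)$ then has positive injectivity radius, so the flow is $\kappa$-noncollapsed by (P1).

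Choose $(x_j,t_j)$ with $t_j\to T$ and $\Lambda_j:=\rho^{1/2}(x_j,t_j)\ge\frac12\Lambda(t_j)$. By Proposition~\ref{doubling}, $\Lambda_j\ge c/(T-t_j)$, and $|\Rm|\le C\Lambda_j$ on $[0,t_j]$. The flows $\Lambda_jg(t_j+t/\Lambda_j)$, $t\le0$, therefore have uniformly bounded geometry on compact time intervals, and so do their totally geodesic bases. In these flows
\[
|\cv w_\alpha|^2\le CK(t_j)^2/\Lambda_j\to0,\qquad|\mu_\alpha|/u_\alpha\le C/|t| .
\]
The tensors $\cv^2w_\alpha+dw_\alpha\otimes dw_\alpha$ are curvature components, so all their derivatives are bounded. By interpolation, $dw_\alpha\to0$ with all derivatives. Hence the bases subconverge to a complete, nonflat, ancient Ricci flow of bounded curvature on a noncompact surface. Such a flow is the cigar soliton~\cite{Chu,DS}.

For each $r$, far out on the cigar at time $-r^2$, there is an $r$-ball of area at most $Cr$ on which the curvature is at most $r^{-2}$ during $[-2r^2,-r^2]$. Here $C$ is independent of $r$. Over this ball, for large $j$, the rescaled total space has $|\Rm|\le Cr^{-2}$, and its warping functions are nearly constant. So it contains an $r$-ball of volume at most $Cr^{N-1}$ with that curvature bound. For large $r$, this contradicts $\kappa$-noncollapsing.

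For $n\ge3$, take $\B=\mb R^{n-2}\times\mc S^2$ with $g_\B(0)=g_{\rm Eucl}+b\sigma$, and a single spherical fiber with $u=a+(1+x_1^2)^{-1}$. The Main Assumptions hold with $G(s)=s^2$. We can also regard this metric as multiply warped over the $x_1$-axis. If $b/2<\Tf$, the case $n=1$ shows that it flows until time $b/2$, with $\mc S^2$-factor $(b-2t)\sigma$. So $\Ts=b/2$ and $\rho\to\infty$.
\end{proof}

\begin{remark}\label{sharp}
Take $\B=\mb R$ with $g_\B(0)=dx^2$, one spherical fiber, and $v(\cdot,0)\not\equiv0$ of compact support. In the gauge of Lemma~\ref{evolution}, $\pd_tg_\B=2S$, and $|S|+|\cv S|\le CK^3$ is integrable. So $dx^2\le g_\B\le C\,dx^2$ and $|\Delta_\B x|\le C$. Comparing $v$ with $Ce^{-\lambda(x-x_0)+C\lambda^2t}$ for $\lambda\ge1$ gives $v\le Ce^{-cx^2}$ for large $x$. The gauge moves points a bounded distance, so by~\eqref{eq:compare} we have $v\ge c$ somewhere in a fixed interval. Thus $\log u$ drops by $\log(1/\ell)-C$ over a distance $C\sqrt{\log(1/\ell)}$. Hence $\sup|\cv\log u|^2\ge cK^2$ near $\Tf$. By the argument for~\eqref{eq:converse}, the supremum of the mixed curvatures is also at least $cK^2$.
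\end{remark}

\section{Applications}

In this section no symmetry is assumed, and all covariant derivatives are those of $(\M,g(t))$.

\subsection{A substitute for the warping function}
Let $g(t)$ be a complete Ricci flow on a connected manifold $\M^N$. Let $\pi(t):(\M,g(t))\to(\mc S^p,\sigma)$ solve harmonic map heat flow. We assume that $|\Rm|$ and $|d\pi|$ are bounded on compact time intervals. Standard theory continues the pair for as long as these two quantities stay bounded, and local bounds for them give interior bounds for all their derivatives.

Let $\mu=2(p-1)$ and $\ell=a-\mu t$, and define
\begin{gather*}
u=\frac p{|d\pi|^2}\in(0,\infty],\qquad v=u-\ell,\qquad\theta=1-\frac\ell u,\qquad\Pi=\cv d\pi,\qquad P=|\Pi|^2,\\
J=d\pi\circ d\pi^*,\qquad\Jo=J-u^{-1}\mathrm{Id},\qquad\mc E=\Rm-u\,\pi^*\Rm[\sigma].
\end{gather*}
Bochner's formula reads
\[
\Box|d\pi|^2=-2P+2(|d\pi|^4-|J|^2)=\frac\mu p|d\pi|^4-2(P+|\Jo|^2).
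\]
It follows that
\begin{align}
\Box\theta&=\frac\mu u\,\theta+\frac{2\ell}p\,(P+|\Jo|^2),\label{eq:theta}\\
\Box\log u&=-\frac\mu u+\frac{2u}p\,(P+|\Jo|^2)-|\cv\log u|^2,\qquad|\cv\log u|^2\le\frac4p\,uP.\label{eq:logu}
\end{align}
By~\eqref{eq:theta}, the condition $\theta\ge0$, that is $u\ge\ell$, is preserved while $\ell>0$.

For the rest of this subsection we normalize $a=1$. Put $\hat u=\min\{u,2\}$, $\Omega=\{u\le2\}$, and
\[
D=\hat u\big(|\Pi|+|\Jo|+|\mc E|\big)+\hat u^{3/2}|\cv\Pi| .
\]
We work under the hypothesis
\begin{equation}\label{eq:H}
u\ge\ell\quad\text{and}\quad D\le\eta\quad\text{on }\M\times[0,t_1],\qquad t_1<1/\mu,
\end{equation}
where $\eta=\eta(N)\in(0,1)$ is small. Constants depend only on $N$ unless indicated. On $\Omega$ we have $\big|\Delta|d\pi|^2\big|\le C\eta/u^2$, so Bochner's formula gives $\pd_tu=-\mu+O(\eta)$ there. Thus~\eqref{eq:H} implies
\begin{equation}\label{eq:easy}
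|\Rm|+|d\pi|^2\le C/\hat u\ \text{ on }\M,\qquad|\cv\sqrt u|\le\eta,\ \ -2\mu\le\pd_tu\le-\mu/2\ \text{ on }\Omega .
\end{equation}
In Appendix~\ref{app} we show that, on $\Omega$,
\begin{equation}\label{eq:P}
\Box P\le-\tfrac32|\cv\Pi|^2+\Big(\frac{3\mu}u+CuP+C|\Jo|\Big)P .
\end{equation}
The exact constant $3\mu$ is essential.

\begin{prop}\label{pinching}
Under~\eqref{eq:H}, one has $\displaystyle u^2P\le\frac{C\theta}{t\log(6/u)}$ on $\Omega$.
\end{prop}

\begin{proof}
Replace $\ell$ by $\ell-\delta$, with $0<\delta<\ell(t_1)$; at the end we let $\delta\searrow0$. Then~\eqref{eq:theta} still holds, and $\theta\ge\delta/2$ on $\Omega$. Put $\lambda=\log(6/u)$, so that $\lambda\ge1$ and $u\lambda\le3$ on $\Omega$. For a constant $\beta\ge1$ chosen below, consider
\[
\Psi=t\lambda e^{-\beta\theta}\,\frac{u^2P}\theta .
\]
This function is bounded on $\Omega$ and vanishes at $t=0$. Where $u=2$ we have $\theta\ge\frac12$, so $\Psi<8p$ there.

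Where $P>0$, \eqref{eq:P} and Kato's inequality give
\[
\Box\log P\le\tfrac58|\cv\log P|^2+\frac{3\mu}u+CuP+C|\Jo| .
\]
Since $\cv\theta=(1-\theta)\cv\log u$, we have
\[
\tfrac58|\cv\log P|^2\le|\cv\log\theta|^2+C|\cv\log\Psi|^2+C\beta^2uP .
\]
Put $z=u(P+|\Jo|^2)^{1/2}\le\eta$. Equations~\eqref{eq:theta} and~\eqref{eq:logu} give
\begin{align*}
\Box(-\log\theta)&=-\frac\mu u-\frac{2(1-\theta)z^2}{p\theta u}-|\cv\log\theta|^2,&\Box(-\beta\theta)&\le-\frac{\beta\mu\theta}u,\\
\Box(2\log u)&\le-\frac{2\mu}u+\frac{Cz^2}u,&\Box\log\lambda&\le\frac\mu{u\lambda}+CuP .
\end{align*}
When we add these, the terms $\mu/u$ and $|\cv\log\theta|^2$ cancel. So if $\beta^2\eta\le1$, then
\[
\Box\log\Psi\le C|\cv\log\Psi|^2+\frac1t+\frac\mu{u\lambda}+\frac1u\Big\{C_0z-\frac{2(1-\theta)z^2}{p\theta}-\beta\mu\theta\Big\},
\]
with $C_0$ independent of $\beta$. Fix $\beta$ so that $\sqrt{2\beta}\ge C_0$ and $\beta\mu/2\ge C_0+1+\mu$, and then require $\eta\le\beta^{-2}$.

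We claim that $\Box\log\Psi\le C|\cv\log\Psi|^2$ wherever $\Psi\ge8p$. First suppose $\theta\le\frac12$. Since $\mu\ge p$, we have $z^2/(2p\theta)+\beta\mu\theta\ge\sqrt{2\beta}\,z$. So the expression in braces is at most
\[
-\frac{z^2}{2p\theta}\le-\frac\Psi{2pt\lambda}\le-\frac4{t\lambda}.
\]
This suffices, because $u\lambda+\mu t\le4$. Now suppose $\theta\ge\frac12$. Then $8p\le\Psi\le2t\lambda$, so $t\ge u$. Thus $1/t+\mu/(u\lambda)\le(1+\mu)/u$, while the expression in braces is at most $-(1+\mu)$. This proves the claim.

For large $m$, the function $(\Psi^m-(8p)^m)_+$, extended by zero outside $\Omega$, is therefore a bounded subsolution of the heat equation. It vanishes initially, so $\Psi\le8p$.
\end{proof}

\begin{lemma}\label{improve}
For each $\kappa>0$ there is $u_*\in(0,1/(2\mu))$ with the following property. If~\eqref{eq:H} holds and the flow is $\kappa$-noncollapsed, then $D\le\eta/2$ wherever $u\le u_*$.
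\end{lemma}

\begin{proof}
Take any sequence of such flows, with points $(x_j,t_j)$ at which $u=u_j\to0$. Then $t_j\to1/\mu$. Rescale by $1/u_j$ and shift $t_j$ to $0$. By~\eqref{eq:easy}, $u$ is bounded above on each fixed ball about $x_j$ at time $0$. By Proposition~\ref{pinching} and~\eqref{eq:logu}, $u\to1$ on these balls. By~\eqref{eq:easy} again, on each fixed backward parabolic neighborhood $u$ is bounded above and below and the curvature is bounded. Proposition~\ref{pinching} then gives $P\to0$ there.

By noncollapsing and Hamilton's compactness theorem~\cite{Ham95}, a subsequence converges smoothly to an ancient pair $(g,\pi)$ with
\[
\Pi\equiv0,\qquad u=u(t)\ge1+\mu|t|/2,\qquad u(|\Jo|+|\mc E|)\le\eta .
\]
The limit is complete at time $0$ and has bounded curvature, so it is complete at all times.

The differential $d\pi$ is onto, and $J$ is parallel. So $J$ commutes with the curvature endomorphisms of $\pi^*T\mc S^p$, which span $\mathfrak{so}(p)$. As $J$ is symmetric, $\Jo=0$. Also $\pd_t\pi=0$. Hence the limit splits as $g'(t)+u(t)\sigma$, and $\mc E=\Rm[g']$.

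The function $m(t)=\sup|\Rm[g']|$ satisfies $m'\le Cm^2\le C\eta m/(1+\mu|t|/2)$. For small $\eta$ and $t<s\le0$, this gives $m(s)\le m(t)(1+\mu|t|/2)^{1/2}$. The right side tends to $0$ as $t\to-\infty$. So $g'$ is flat, and $D(x_j,t_j)\to0$.
\end{proof}

\begin{prop}\label{continue}
For each $\kappa>0$ there is $\delta\in(0,\frac12)$ with the following property. Let $(g,\pi)$ satisfy $u\ge\ell$ and be $\kappa$-noncollapsed for as long as it exists in $[0,1/\mu)$. Suppose it exists and satisfies $D\le\eta/4$ on $[0,t_*]$, where $\ell(t_*)=\delta$. Then it exists and satisfies $D\le\eta$ on $[0,1/\mu)$.
\end{prop}

\begin{proof}
Suppose that~\eqref{eq:H} holds for some $t_1\ge t_*$, and let $t\in[t_*,t_1]$. If $u(x,t)\le u_*$, then $D(x,t)\le\eta/2$ by Lemma~\ref{improve}.

Otherwise, by~\eqref{eq:easy}, for each $s\in[t_*,t]$ we have $u(x,s)\ge u_*$ and
\[
|\Rm|+|d\pi|^2\le C/u_*\quad\text{on }B_s(x,\sqrt{u_*}/2)\times[s-u_*,s].
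\]
Interior estimates bound all derivatives of $\Rm$ and $d\pi$ at $(x,s)$. Now $D$ is a locally Lipschitz function of $(d\pi,\Pi,\cv\Pi,\Rm)$, even where $d\pi=0$. So $|\pd_sD(x,s)|\le C(u_*)$. If $\delta$ is small, then $D(x,t)\le\eta/4+C(u_*)\delta/\mu\le\eta/2$.

Thus $D\le\eta$ on $[0,t_1]$ improves to $D\le\eta/2$. While $D\le\eta$, we have $|\Rm|+|d\pi|^2\le C/\ell$. So the solution extends past any such time $t_1<1/\mu$, with $D$ uniformly Lipschitz in time near $t_1$. An open-closed argument finishes the proof.
\end{proof}

\subsection{Stability of singularities at spatial infinity}
We return to the setting of Theorem~\ref{stable}, with $\ell=a-\mu t$. Let $\pi(t)$ be the harmonic map heat flow that starts at $\bar\pi$ and is coupled to $g(t)$. By~\eqref{eq:onesided} and~\eqref{eq:theta}, $|d\pi|^2\le p/\ell$. So $\pi$ exists for as long as $g(t)$ does, up to time $\Tf$.

\begin{lemma}\label{dependence}
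Let $0<t'<t''<\Tf$. For small $\ve$, the pair $(g,\pi)$ exists on $[0,t'']$. There are diffeomorphisms $\phi_t$ such that, as $\ve\to0$, the pair $((\phi_t)_*g(t),\pi(t)\circ\phi_t^{-1})$ tends to $(\bar g(t),\bar\pi)$ in every $C^m$ norm, uniformly on $\M\times[t',t'']$ and uniformly in $g_0$. If $g_0-\bar g(0)$ tends to zero at infinity, then so does $(\phi_t)_*g(t)-\bar g(t)$.
\end{lemma}

\begin{proof}
Let $\tilde g=\bar g+\psi$ be the Ricci--DeTurck flow of $g_0$ with background $\bar g(t)$, so that $\tilde g=(\phi_t)_*g$. While $|\psi|$ is below a dimensional constant, one has the standard estimates
\[
(\pd_t-\tilde g^{ij}\bar\cv_i\bar\cv_j)|\psi|^2\le C|\psi|^2,\qquad|\bar\cv^m\psi|\le C_mt^{-m/2}\sup_{\M\times[0,t]}|\psi| ;
\]
see~\cite{Simon} and~\cite[Appendix A]{BK}. So $|\psi|\le C\ve$, and the flow exists on $[0,t'']$. Decay at infinity follows by comparing $|\psi|^2$ with $e^{C't}(\ve'+C_{\ve'}e^{-\xi})$, where $\xi$ is distance-like and $\ve'>0$ is arbitrary.

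Regard $\tilde\pi=\pi\circ\phi_t^{-1}$ as a map into $\mb R^{p+1}$. It solves
\[
\pd_t\tilde\pi=\Delta_{\tilde g}\tilde\pi+|d\tilde\pi|^2\tilde\pi+d\tilde\pi(W),
\]
where the DeTurck field satisfies $|W|\le C\ve t^{-1/2}$. The projection $\bar\pi$ is harmonic for each $\bar g(t)$, so it solves the same equation up to an error $C\ve t^{-1/2}$. Both maps have bounded gradient. Hence $f=\tilde\pi-\bar\pi$ satisfies $(\pd_t-\Delta_{\tilde g})|f|^2\le C|f|^2+C\ve t^{-1/2}$, and so $|f|^2\le C\ve$. Interpolation with the interior derivative bounds completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
\emph{Step 1: proofs of} (a) \emph{and} (b). By Lemma~\ref{dependence} and (P1), applied from time $\Tf/2$, all the flows with small $\ve$ are $\kappa$-noncollapsed on $[\Tf/2,\Tf)$ while they exist, with a common $\kappa$. Let $\delta$ be given by Proposition~\ref{continue}. For $t_0\in(\Tf/2,\Tf)$, define $t_*$ by $\ell(t_*)=\delta\ell(t_0)$.

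For the pair $(\bar g,\bar\pi)$, we have
\[
u=\bar u_\varsigma,\qquad\Jo=0,\qquad\Pi=-(dw_\varsigma\otimes d\bar\pi+d\bar\pi\otimes dw_\varsigma).
\]
Since $\varsigma$ is the only critical index, Proposition~\ref{doubling} and~\eqref{eq:curv} give
\[
|\Pi|\le CKu^{-1/2},\qquad|\cv\Pi|\le CK^2u^{-1/2},\qquad|\mc E|\le CK^2 .
\]
Rescale by $1/\ell(t_0)$ and shift $t_0$ to $0$. On the interval corresponding to $[t_0,t_*]$, this pair has $D\le C(\omega+\omega^2)$, where $\omega^2=\ell(t_0)K(t_*)^2$. As $t_0\to\Tf$, we have $\omega\to0$. Fix $t_0$ so that $D\le\eta/8$.

By Lemma~\ref{dependence}, for small $\ve$ the pair $(g,\pi)$ has $D\le\eta/4$ on the same interval. Proposition~\ref{continue} and~\eqref{eq:easy} now prove (a).

If $|\Rm|(x_j,t_j)\to\infty$, then $u(x_j,t_j)\to0$, and $|\Rm|$ is comparable to $1/u$ at these points. By the proof of Lemma~\ref{improve}, the blowup limit is the product of a shrinking $\mc S^p$ and a complete flat manifold. It is noncollapsed at scale $cr$ at time $-r^2$, for every $r$. So the flat factor has Euclidean volume growth and is $\mb R^{N-p}$. This proves (b).

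\emph{Step 2: proof of} (c). Suppose $\theta$ vanishes at some point at a positive time. By the strong maximum principle in~\eqref{eq:theta}, the quantities $\theta$, $\Pi$, and $\Jo$ vanish identically up to that time. Then $\bar\pi:(\M,g_0)\to(\mc S^p,a\sigma)$ is a totally geodesic Riemannian submersion. Since $\mc S^p$ is simply connected, $g_0$ splits.

So assume that $\theta>0$ for $t>0$, and use the normalization of Step 1. The function $s\log(6/s)$ increases on $(0,2]$. Hence~\eqref{eq:logu} and Proposition~\ref{pinching} give, on $\Omega$,
\[
\Box v\ge-2u|\cv\log u|^2\ge-\frac{Cv}{t\,u\log(6/u)}\ge-\frac{Cv}{t\,\ell\log(6/\ell)} .
\]
So there is $t_2<1/\mu$ such that $y=\ell^{-1/2}v$ satisfies $\Box y\ge0$ on $\Omega$ for $t\ge t_2$. Outside $\Omega$, we have $y\ge1$.

Fix $x\in\M$. By (a) and (P2) with $r=\sqrt\ell$, there is $C_1$ such that $\zeta=d_t(x,\cdot)+C_1(1-\sqrt\ell)$ satisfies $\Box\zeta\ge0$ in the barrier sense where $d_t(x,\cdot)\ge1$. Let $\varphi$ be a smooth nonincreasing function with $\varphi=1$ on $[0,C_1+1]$, $\varphi=0$ on $[C_1+2,\infty)$, and $\varphi''\ge-C_2\varphi$. Then $e^{-C_2t}\varphi(\zeta)$ is a subsolution with compact support in space. Comparison with $y$ gives
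\[
v(x,t)\ge c(x)\,\ell(t)^{1/2}\qquad(t\ge t_2),
\]
where $c(x)>0$ is locally bounded away from zero.

On a given compact set, we may thus choose $t_3$ with $\hat u(\cdot,t_3)\ge3\ell(t_3)$. Since $\pd_t\hat u\ge-2\mu$, it follows that $\hat u\ge\ell(t_3)$ there for all $t\ge t_3$. By~\eqref{eq:easy}, the curvature is locally bounded up to the final time. Shi's estimates then give smooth convergence. By (P2), $\pd_td_t\ge-C\ell^{-1/2}$, so $d_t\ge d_0-C$. Hence bounded sets of the limit metric are relatively compact, and the limit is complete.

\emph{Step 3: proof of} (d). Return to the original time. By the proof of Theorem~\ref{general}(d), there are $x_j\in\B$ with $\bar v_\varsigma(x_j,t)\to0$ for all $t\in(0,\Tf)$. We may assume that $x_j\to\infty$; this is automatic unless $\bar v_\varsigma\equiv0$. Choose $q_j\in\M$ over $x_j$.

The pointed flows $(\M,\bar g(t),q_j)$ and $(\M,g(t),\phi_{\Tf/2}^{-1}(q_j))$ subconverge on $[\Tf/2,\Tf)$ to complete flows with curvature bounded on compact subintervals. By Lemma~\ref{dependence}, the two limits are isometric at time $\Tf/2$. By uniqueness~\cite{CZ}, they agree at all later times. By Theorem~\ref{general}(c), the first limit has $|\Rm|\ge c/\ell-CK^2$ at its base point. So the curvature of $g(t)$ is unbounded as $t\nearrow\Tf$.
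\end{proof}

\appendix
\section{Evolution of the Hessian of a map to the sphere}\label{app}

We prove~\eqref{eq:P}. Work in an orthonormal frame that evolves by Uhlenbeck's trick. Write $\pi_i=d\pi(e_i)$, and take $R_{ijij}$ to be the sectional curvature. As a map into $\mb R^{p+1}$, $\pi$ satisfies
\[
\Box\pi=|d\pi|^2\pi,\qquad\Pi_{ij}=\cv_i\cv_j\pi+\lp\pi_i,\pi_j\rp\pi .
\]
Under Ricci flow, $\Box\cv_i\cv_jf=\cv_i\cv_j\Box f+2R_{ikjl}\cv_k\cv_lf$ for any function $f$. The Laplacian of $\pi^*T\mc S^p$ is $V\mapsto(\Delta V)^\top+\lp V,\pi_k\rp\pi_k$. Taking tangential parts, we find that $(\cv_t-\Delta)\Pi=\mc R\Pi$, where
\begin{align*}
(\mc R\Pi)_{ij}&=2R_{ikjl}\Pi_{kl}+|d\pi|^2\Pi_{ij}-\lp\Pi_{ij},\pi_k\rp\pi_k+2\lp\Pi_{ik},\pi_k\rp\pi_j+2\lp\Pi_{jk},\pi_k\rp\pi_i\\
&\quad-2\lp\Pi_{ik},\pi_j\rp\pi_k-2\lp\Pi_{jk},\pi_i\rp\pi_k .
\end{align*}
Thus $\Box P=-2|\cv\Pi|^2+2\lp\mc R\Pi,\Pi\rp$.

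Fix a point of $\Omega$, and scale so that $u=1$ there. Use indices $a,b,c,d\le p$ and $r,s>p$. By the singular value decomposition, we can choose the frame so that $\pi_r=0$ and $\pi_a=(1+O(|\Jo|))f_a$, with $f_a$ orthonormal. The Ricci identity gives
\[
d\pi(R(e_i,e_j)e_k)=R^\sigma(\pi_i,\pi_j)\pi_k+O(|\cv\Pi|).
\]
So each component of $\Rm$ with at least one index $\le p$ equals that of the unit cylinder $\mc S^p\times\mb R^{N-p}$, up to $O(|\cv\Pi|+|\Jo|)$. The remaining components are components of $\mc E$, hence at most $\eta$, and they act only on the $\Pi_{rs}$. If $\mc R_0$ is the operator of the unit cylinder, it follows that
\begin{equation}\label{eq:model}
\lp\mc R\Pi,\Pi\rp\le\lp\mc R_0\Pi,\Pi\rp+C\eta\sum|\Pi_{rs}|^2+C(|\cv\Pi|+|\Jo|)P .
\end{equation}

Write $\Pi_{ij}^c=\lp\Pi_{ij},f_c\rp$. The operator $\mc R_0$ has three blocks:
\begin{align*}
(\mc R_0\Pi)_{rs}^c&=(p-1)\Pi_{rs}^c,\\
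(\mc R_0\Pi)_{ra}^c&=(p-1)\Pi_{ra}^c+2\delta_{ac}\Pi_{rd}^d-2\Pi_{rc}^a,\\
(\mc R_0\Pi)_{ab}^c&=(p-3)\Pi_{ab}^c+2\delta_{ab}\Pi_{dd}^c+2\delta_{bc}\Pi_{ad}^d+2\delta_{ac}\Pi_{bd}^d-2\Pi_{ac}^b-2\Pi_{bc}^a .
\end{align*}
For fixed $r$, the second block acts on the matrix $(\Pi_{ra}^c)$. Its eigenvalues on scalar, trace-free symmetric, and skew matrices are $3(p-1)$, $p-3$, and $p+1$, respectively.

By direct substitution, the third block acts as $3(p-1)$ on the tensors $\delta_{ab}Y_c$ and $\delta_{ac}Y_b+\delta_{bc}Y_a$. It also preserves their orthogonal complement, which consists of the totally trace-free tensors. On that complement its quadratic form is
\[
(p-3)|\Pi|^2-4\Pi_{ab}^c\Pi_{ac}^b\le(p+1)|\Pi|^2 .
\]
Since $p+1\le3(p-1)$ for $p\ge2$, we conclude that
\[
\lp\mc R_0\Pi,\Pi\rp\le3(p-1)P-2(p-1)\sum|\Pi_{rs}|^2 .
\]
For small $\eta$, the last term absorbs the second term on the right of~\eqref{eq:model}. Finally, $2C|\cv\Pi|P\le\frac12|\cv\Pi|^2+2C^2P^2$, and $6(p-1)=3\mu$. Undoing the scaling gives~\eqref{eq:P}.

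\end{document}
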